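\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\title{Identities of Jordan algebras with a strongly nilpotent associator ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notations}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\rel}{\mathfrak{r}}
\newcommand{\Jord}{\mathbf{Jord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sch}{\mathbb{S}}

\begin{document}

\maketitle

\begin{abstract}
An ideal of an algebra is strongly nilpotent if every product with sufficiently many factors in this ideal vanishes. We solve the Specht problem for Jordan algebras of characteristic zero whose associator ideal is strongly nilpotent: their identities have a finite basis. No finite generation is assumed. This answers Slin'ko's question on solvable Jordan algebras when the square or the cube of the algebra is strongly nilpotent, and extends Medvedev's theorem on solvability index two in characteristic zero. The proof describes the layers of the associator filtration by binary trees, and reduces to Hilbert's basis theorem with the help of two families of derivations. The general solvable case remains open: we show that it contains the Specht problem for Lie algebras.
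\end{abstract}

\noindent\textbf{\textit{AMS classification.}} 17C05 17C70 16R10

\tableofcontents

\section*{Introduction}

A Jordan algebra is an algebra whose product satisfies
\begin{align*}
xy&=yx,&(x^2y)x&=x^2(yx).
\end{align*}
The Specht problem asks whether the polynomial identities of an algebra follow from finitely many of them; see \cite{Drensky} for a recent survey. In characteristic zero, Kemer answered it positively for associative algebras \cite{Kemer}, and Vais and Zelmanov for finitely generated Jordan PI-algebras \cite{VZ}. For arbitrary Jordan algebras it is open.

Finite generation is a serious restriction, even for solvable algebras: the variety defined by $(x_1x_2)(x_3x_4)=0$ is not generated by a finitely generated algebra \cite{KS}. Slin'ko asked in \cite{Dniester} whether all solvable varieties of alternative or Jordan algebras are finitely based. Umirbaev proved this for alternative algebras of characteristic different from $2$ and $3$ \cite{Umirbaev}. For Jordan algebras, the best general result we know of is Medvedev's theorem on solvability index two \cite{Medvedev}; these varieties were further studied in \cite{DR}.

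For associative and Lie algebras, there are classical finite basis theorems for varieties in which an ideal generated by commutators is nilpotent. They are due to Latyshev, Genov and A.~P.~Popov for associative algebras (see \cite[Section 4]{Drensky}), and to Krasilnikov for Lie algebras \cite{Krasilnikov}.\\

We prove here a Jordan counterpart of these theorems. Let us say that an ideal $I$ of an algebra $J$ is \emph{strongly nilpotent} if, for some $c$, every product of elements of $J$ with at least $c$ factors in $I$ is zero, whatever its length and its bracketing. The \emph{associator ideal} of $J$ is the ideal generated by the elements $(xy)z-x(yz)$. Our main result is Theorem \ref{theo4.1}:
\begin{quote}
\emph{In characteristic zero, the identities of a Jordan algebra whose associator ideal is strongly nilpotent have a finite basis.}
\end{quote}
It applies in particular when $J^2$ or $J^3$ is strongly nilpotent, with no bound on the solvability index. It also applies to non-solvable algebras, such as the Jordan algebras of upper triangular matrices over a Grassmann algebra, and to all their subalgebras and quotients (Corollary \ref{cor4.2}).

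We filter the free Jordan algebra by the number of factors taken in the associator ideal. The layer of rank $j$ is spanned by binary trees with $j$ leaves, whose vertices carry multiplication operators (Proposition \ref{prop2.4}). We first show that the Young diagrams occurring in each layer lie in a hook (Theorem \ref{theo2.6}). As in Kemer's work, this allows us to pass to a finitely generated superalgebra.

It remains to control the operators at all the vertices of a tree simultaneously. If $a$ is even, write $r$ for the operator $L_a$ of multiplication by $a$, and $q$ for $L_{a^2}-L_a^2$. At a vertex $3$ with children $1$ and $2$, the Jordan identity gives
\begin{align*}
q_1&=(r_2-r_3)^2,&q_2&=(r_1-r_3)^2,&q_3&=(r_1-r_2)^2.
\end{align*}
Hence all these operators are integral over the operators $q$ at the leaves and the operator $r$ at the root. We show in Proposition \ref{prop3.2} that, up to a nilpotent correction, the power sums of exponent at least two of the operators $q$ at the leaves are induced by derivations. The same holds for even inner derivations. Since T-ideals are stable under derivations, they give submodules of a noetherian module (Theorem \ref{theo3.4}). The idea of reducing a finite basis problem to modules over symmetric polynomials is Krasilnikov's \cite{Krasilnikov}.

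We do not settle Slin'ko's question for all solvable Jordan algebras. A construction of A.~V.~Popov \cite{Popov} attaches a solvable Jordan algebra to any Lie algebra. We use it in Corollary \ref{cor4.5} to show that removing the word ``strongly'' from our theorem would solve the Specht problem for Lie algebras of characteristic zero, which is open \cite{Drensky}.\\

The first section recalls the Jordan identities and the passage to superalgebras. In the second one, we describe the associator filtration and prove the hook condition. The third section establishes the ascending chain condition for finitely generated superalgebras. The finite basis theorem and the link with Lie algebras are given in the last section.\\

\noindent\textbf{Notations}
\begin{enumerate}
\item The base field $\K$ has characteristic zero. Jordan algebras are not assumed to be unital.
\item We put $L_a(w)=aw$, $D_{a,b}=[L_a,L_b]$ and $Q_a=L_{a^2}-L_a^2$.
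\item In a superalgebra, multilinear identities and commutators are read with the Koszul sign rule, and $Q_a$ is used only for even $a$.
\item The Schur functor attached to a partition $\lambda$ is denoted by $\Sch_\lambda$.
\end{enumerate}

\section{Reminders}

\subsection{Jordan identities}

We refer to \cite{Jacobson}. The linearized Jordan identity is
\begin{align}
\label{EQ1}
((ab)w)c+((bc)w)a+((ca)w)b&=(ab)(wc)+(bc)(wa)+(ca)(wb).
\end{align}
In terms of operators, it gives
\begin{align}
\label{EQ2} L_aL_bL_c+L_cL_bL_a+L_{(ac)b}&=L_{ab}L_c+L_{bc}L_a+L_{ca}L_b,\\
\label{EQ3} D_{ab,c}+D_{bc,a}+D_{ca,b}&=0.
\end{align}
Moreover, $D_{a,b}$ is a derivation, and $L_a$ commutes with $Q_a$. Both $D_{a,b}$ and $Q_a$ take their values in the associator ideal.

\begin{lemma}\label{lem1.1}
Let $a$ be an even element of a Jordan superalgebra. We put $L=L_a$ and $Q=Q_a$. For all $u,v$,
\begin{align*}
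Q(uv)&=L^2(u)v-2L(u)L(v)+uL^2(v),\\
uQ(v)&=L^2(u)v-2L(L(u)v)+L^2(uv),\\
Q(u)v&=uL^2(v)-2L(uL(v))+L^2(uv).
\end{align*}
\end{lemma}

\begin{proof}
No sign appears, as $a$ is even and $u$ always precedes $v$. The first formula is (\ref{EQ1}) for the quadruple $(a,b,c,w)$ replaced by $(u,v,a,a)$. Replacing it by $(a,a,u,v)$ gives
\[u(a^2v)=a^2(uv)+2L(u)L(v)-2L(L(u)v).\]
Substituting the value of $a^2(uv)$ given by the first formula, we obtain the second. The third follows by supercommutativity.
\end{proof}

\subsection{T-ideals and superalgebras}

Let $\Jord(n)$ be the space of multilinear Jordan polynomials in $n$ variables. The free Jordan superalgebra on a super vector space $V$ is
\[F(V)=\bigoplus_{n\geq 1}\Jord(n)\otimes_{\sym_n}V^{\otimes n}.\]
Any even linear map $V\longrightarrow F(V)$ extends to a unique even derivation of $F(V)$.

A T-ideal $I$ is the ideal of identities of a variety of Jordan algebras. It is determined by its multilinear components $I(n)\subseteq \Jord(n)$. We put
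\[I(V)=\bigoplus_{n\geq 1}I(n)\otimes_{\sym_n}V^{\otimes n}\subseteq F(V).\]
This is the span of the values on $F(V)$ of the multilinear elements of $I$. It is therefore an ideal, stable under all even derivations.

\begin{defi}
A direct sum of Schur functors is bounded if there is an integer $h$ such that all its constituents $\Sch_\lambda$ satisfy $\lambda_{h+1}\leq h$.
\end{defi}

The symmetric and exterior algebras are bounded, as are all functors of finite length. Boundedness passes to subquotients and extensions, and to tensor products by the Littlewood--Richardson rule.

\begin{lemma}\label{lem1.3}
Let $I_0$ be a T-ideal such that $F/I_0$ is bounded. There is a finite-dimensional super vector space $V$ such that, for all T-ideals $I_0\subseteq I\subseteq I'$,
\[I(V)=I'(V)\Longrightarrow I=I'.\]
\end{lemma}

\begin{proof}
By the hook theorem of Berele and Regev \cite{BR}, if $\dim(V)=(h|h)$, then $\Sch_\lambda(V)\neq 0$ if, and only if, $\lambda_{h+1}\leq h$. For $h$ large enough, no constituent of $I'/I$ vanishes on $V$.
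\end{proof}

\section{The associator filtration}

All the objects of this section are functorial in $V$, which we omit from the notation.

\subsection{Construction}

\begin{defi}
Let $N$ be the associator ideal of $F$. For $j\geq 0$, let $N_j$ be the span of the products of elements of $F$ with at least $j$ factors in $N$. We put
\[G_j=N_j/N_{j+1}.\]
\end{defi}

The $N_j$ are T-ideals, with $N_0=F$, $N_1=N$ and $N_iN_j\subseteq N_{i+j}$. So the product of $F$ induces maps $G_i\otimes G_j\longrightarrow G_{i+j}$. The algebra
\[A=G_0=\bigoplus_{n\geq 1}\Sym^n(V)\]
is the free non-unital commutative associative superalgebra on $V$.

\begin{defi}
We denote by $U$ the unital associative superalgebra generated by symbols $L_a$, linear in $a\in A$, with the relations (\ref{EQ2}), (\ref{EQ3}) and
\begin{align}
\label{EQ4} [D_{a,b},L_c]&=0,
\end{align}
where again $D_{a,b}=[L_a,L_b]$.
\end{defi}

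Each $G_j$ is a $U$-module. Indeed, multiplication by an element of $N$ is zero on $G_j$, and $[D_{a,b},L_c]=L_{D_{a,b}(c)}$ on $F$, with $D_{a,b}(c)\in N$.

\begin{lemma}\label{lem2.3}
Let $W$ be the span of the elements $D_{x,a}(y)$, with $x,y\in V$ and $a\in V+V^2$. Then $N$ is generated by $W$ as an ideal. Consequently, $G_1$ is a quotient of $U\otimes W$.
\end{lemma}

\begin{proof}
We work modulo the ideal generated by $W$. For $x\in V$ and $a\in V+V^2$, the derivation $D_{x,a}$ vanishes on the generators, so it is zero. By (\ref{EQ2}) and induction on the degree, the operators $L_a$ with $a\in V+V^2$ generate all multiplication operators. Hence $D_{x,c}=0$ for all $x\in V$ and all $c$. By (\ref{EQ3}), $D_{ab,c}=D_{a,bc}+D_{b,ca}$. An induction on the degree of the first index shows that all the $D_{a,c}$ are zero, which means that the quotient is associative.
\end{proof}

\subsection{Description by binary trees}

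Let $\mathcal T_j$ be the finite set of planar rooted binary trees with $j$ leaves. The tree with one vertex is denoted by $\bullet$, and $T_1\vee T_2$ is obtained by grafting $T_1$ and $T_2$ on a new root. For $T\in\mathcal T_j$, we define a space $M_T$ and a map $\pi_T:M_T\longrightarrow G_j$ by
\begin{align*}
M_\bullet&=G_1,&\pi_\bullet&=\mathrm{Id},\\
M_{T_1\vee T_2}&=U\otimes M_{T_1}\otimes M_{T_2},&
\pi_{T_1\vee T_2}(w\otimes m_1\otimes m_2)&=w\bigl(\pi_{T_1}(m_1)\pi_{T_2}(m_2)\bigr).
\end{align*}
Thus $M_T$ has one tensor factor for each vertex of $T$: a copy of $G_1$ for a leaf, and a copy of $U$ for an internal vertex. The map $\pi_T$ is $U$-linear for the left action on the factor of the root.

\begin{prop}\label{prop2.4}
For any $j\geq 1$, the following map is surjective:
\[\pi=\sum_{T\in\mathcal T_j}\pi_T:M_j=\bigoplus_{T\in \mathcal T_j}M_T\longrightarrow G_j.\]
\end{prop}

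\begin{proof}
This is obvious for $j=1$. Let $j\geq 2$, and consider a product in which $j$ factors belonging to $N$ are marked. The smallest subproduct containing all the marked factors has the form $uv$, where $u$ and $v$ both contain marked factors. The whole product is obtained from $uv$ by applying multiplication operators. Therefore
\[G_j=\sum_{i=1}^{j-1}U(G_iG_{j-i}),\]
and we conclude by induction.
\end{proof}

\subsection{Boundedness}

In this paragraph $V$ is purely even, of arbitrarily large dimension.

\begin{prop}\label{prop2.5}
The functor $U$ is bounded.
\end{prop}

\begin{proof}
\textit{First step.} Let $\z$ be the ideal of $U$ generated by the central elements $D_{a,b}$. The algebra $U/\z$ is commutative. By (\ref{EQ2}), it is spanned by $1$, the $L_a$ and the $L_aL_b$. It is thus a quotient of $\K\oplus A\oplus A^{\otimes 2}$, and is bounded.

The algebra $\gr_\z U=\bigoplus_k\z^k/\z^{k+1}$ is commutative. It has the same constituents as $U$, since the filtration is finite in each degree. Let $Z$ be its quotient by the ideal generated by the classes of the $L_a$ in $U/\z$. By semisimplicity and the graded Nakayama lemma, $\gr_\z U$ is a quotient of $(U/\z)\otimes Z$. It is therefore enough to prove that $Z$ is bounded. This algebra is generated by the classes of the $D_{a,b}$.\\

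\textit{Second step.} For $p\in A$, the derivation $[L_p,-]$ of $U$ sends $L_a$ to $D_{p,a}$ and kills every $D_{a,b}$. Applying one, two and three such derivations to (\ref{EQ2}), we obtain in $Z$:
\begin{align}
\label{EQ5} D_{p,abc}&=0,\\
\label{EQ6} \sum_{\text{cyclic in }a,b,c}\bigl(D_{p,ab}D_{p',c}+D_{p',ab}D_{p,c}\bigr)&=0,\\
\label{EQ7} D_{p,a}^3&=0.
\end{align}
For (\ref{EQ5}) and (\ref{EQ6}), all the other terms contain a factor $L$. For (\ref{EQ7}), we take $a=b=c$ and use the same $p$ three times; this relation already holds in $U$.

By (\ref{EQ3}) and (\ref{EQ5}), $D_{a,b}=0$ in $Z$ when $a,b\in A^2$. Hence $Z$ is a quotient of $Z'\otimes Z''$, where $Z'$ is the subalgebra generated by the $D_{x,y}$, with $x,y\in V$, and $Z''$ is the subalgebra generated by the $D_{x,u}$, with $x\in V$ and $u\in \Sym^2(V)$.\\

\textit{Third step.} By (\ref{EQ7}), $Z'$ is a quotient of
\[\Sym(V\otimes V)=\bigoplus_\lambda \Sch_\lambda(V)\otimes \Sch_\lambda(V)\]
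in which the summand $\lambda=(3)$ vanishes. The ideal generated by this summand contains all those with $\lambda_1\geq 3$. Indeed, under Schur--Weyl duality, its component of degree $k$ corresponds to the two-sided ideal of $\K[\sym_k]$ generated by the symmetrizer of $\sym_3$. So $Z'$ is a subquotient of the tensor square of $\bigoplus_{\lambda_1\leq 2}\Sch_\lambda$, and is bounded.\\

\textit{Last step.} Let us take $a,b\in V$ and $c\in\Sym^2(V)$ in (\ref{EQ6}). By (\ref{EQ5}), we obtain
\begin{align}
\label{EQ8}
&\forall p,p'\in V,\ \forall u,v\in\Sym^2(V),&D_{p,u}D_{p',v}&=-D_{p',u}D_{p,v}.
\end{align}
So $Z''$ is a quotient of $\bigoplus_k\Lambda^k(V)\otimes\Lambda^k(\Sym^2(V))$. By (\ref{EQ3}), $D_{p,x^2}=-2D_{x,xp}$ and $D_{y,y^2}=0$. Using these relations and (\ref{EQ8}), we find, for all $p,p',p'',x,y\in V$,
\begin{align}
\nonumber D_{p,x^2}D_{p',xy}D_{p'',y^2}&=2D_{p',xp}D_{x,xy}D_{p'',y^2}\\
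\nonumber&=-D_{p',xp}D_{y,x^2}D_{p'',y^2}\\
\label{EQ9}&=D_{p',xp}D_{p'',x^2}D_{y,y^2}=0.
\end{align}

Let $(x_i)$ be a basis of $V$. The module $\Lambda^k(\Sym^2(V))$ is multiplicity free, and its constituents are indexed by the strict partitions of $k$ \cite[Chapter I, \S 5, Example 9]{Macdonald}. Their highest weight vectors are
\[\omega_P=\bigwedge_{(i,l)\in P}x_ix_l,\]
where $P$ is a lower set of size $k$ of $\{(i,l)\mid i\leq l\}$ for the componentwise order. If $(2,2)\in P$, then $\omega_P$ is divisible by $x_1^2\wedge x_1x_2\wedge x_2^2$. By (\ref{EQ9}), $\Lambda^k(V)\otimes\omega_P$ vanishes in $Z''$, and by equivariance so does the tensor product of $\Lambda^k(V)$ with the constituent generated by $\omega_P$. Otherwise $P=\{(1,1),\ldots,(1,k)\}$. Hence $Z''$ is a quotient of
\[\K\oplus\bigoplus_{k\geq 1}\Lambda^k(V)\otimes\Sch_{(k+1,1^{k-1})}(V),\]
which is bounded.
\end{proof}

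\begin{theo}\label{theo2.6}
For any $c\geq 1$, the functor $F/N_c$ is bounded.
\end{theo}

\begin{proof}
The functor $G_0=A$ is bounded. So is $G_1$, by Lemma \ref{lem2.3} and Proposition \ref{prop2.5}. By Proposition \ref{prop2.4}, each $G_j$ with $j\geq 1$ is a quotient of a finite sum of tensor products of copies of $U$ and $G_1$.
\end{proof}

\section{Finitely generated superalgebras}

In this section, $V$ is a fixed finite-dimensional super vector space.

\subsection{A commutative algebra of operators}

\begin{notation}
We fix a basis $B_0\sqcup B_1$ of $V\oplus V^2$, homogeneous for the degree, where $B_0$ consists of even elements and $B_1$ of odd elements. We identify $V\oplus V^2\subseteq F$ with its image in $A$. We consider the polynomial algebra
\[C=\K[r_a,q_a,t_{b,b'}\mid a\in B_0,\ b,b'\in B_1].\]
Let $\m$ be the ideal of $U$ generated by the $D_{a,b}$, with $a\in A$ even and $b\in A$ homogeneous.
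\end{notation}

\begin{lemma}\label{lem3.1}
The algebra $U$ is noetherian and $\m$ is nilpotent. The assignments
\begin{align*}
r_a&\longmapsto L_a,&q_a&\longmapsto Q_a,&t_{b,b'}&\longmapsto D_{b,b'}
\end{align*}
define a morphism from $C$ to the even center of $U/\m$, and $U/\m$ is a finitely generated $C$-module.
\end{lemma}

\begin{proof}
By (\ref{EQ2}), $U$ is generated by the $L_a$ with $a\in B_0\sqcup B_1$. By (\ref{EQ4}), these elements and their commutators span a finite-dimensional Lie superalgebra. So $U$ is a quotient of its enveloping algebra, and is noetherian.

Hence $\m$ is generated by finitely many of the supercentral elements $D_{a,b}$ with $a$ even. If $b$ is even, then $D_{a,b}^3=0$, by the computation giving (\ref{EQ7}). If $b$ is odd, then $D_{a,b}$ is odd and supercentral, so its square is zero. Thus $\m$ is nilpotent.

In $U/\m$, the element $L_a$ is central for every even $a\in A$, which gives the morphism. As a $C$-algebra, $U/\m$ is generated by the $L_b$ with $b\in B_1$, and $L_bL_{b'}+L_{b'}L_b=t_{b,b'}$. So it is a quotient of a Clifford algebra of finite rank over $C$.
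\end{proof}

From now on, $U$ and $G_1$ carry their $\m$-adic filtrations, which are finite. By Lemmas \ref{lem2.3} and \ref{lem3.1}, $\gr U$ and $\gr G_1$ are finitely generated $C$-modules. As $\m$ is generated by supercentral elements, left and right multiplication by $L_a$, $Q_a$ or $D_{b,b'}$ induce the same operator on $\gr U$.

\subsection{Two families of derivations}

Let $\partial$ be an even derivation of $F$ such that $\partial(V)\subseteq N$. Then $\partial(F)\subseteq N$. It induces an operator on each $G_j$, and this operator commutes with $U$, since $[\partial,L_a]=L_{\partial(a)}$. In particular, $\partial$ acts on $\gr G_1$.

\begin{prop}\label{prop3.2}
Let $\Theta$ be one of the following operators on $F$:
\begin{itemize}
\item $Q_a^k$, with $a\in B_0$ and $k\geq 2$;
\item $D_{b,b'}^k$, with $b,b'\in B_1$ and $k\geq 1$.
\end{itemize}
Let $\partial_\Theta$ be the even derivation of $F$ which agrees with $\Theta$ on $V$. Then $\partial_\Theta(F)\subseteq N$, and $\partial_\Theta$ acts on $\gr G_1$ as multiplication by $q_a^k$ in the first case, and by $t_{b,b'}^k$ in the second.
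\end{prop}

\begin{proof}
The first assertion follows from $\Theta(F)\subseteq N$. Let $N'$ be the inverse image of $\m G_1$ in $N$. It is an ideal of $F$ containing $N_2$. Let us prove that
\begin{align}
\label{EQ10}
&\forall u,v\in F,&\Theta(uv)&\equiv\Theta(u)v+u\Theta(v)\pmod{N'}.
\end{align}
If $\Theta=D_{b,b'}^k$, this is the Leibniz formula, whose intermediate terms belong to $N\cdot N\subseteq N_2$.

Let $\Theta=Q^k$, with $Q=Q_a$ and $L=L_a$. To a monomial in six commuting variables, we attach a bilinear map on $F$:
\[r_1^{i_1}q_1^{l_1}r_2^{i_2}q_2^{l_2}r_3^{i_3}q_3^{l_3}:(u,v)\longmapsto L^{i_3}Q^{l_3}\Bigl(L^{i_1}Q^{l_1}(u)\cdot L^{i_2}Q^{l_2}(v)\Bigr).\]
We extend this by linearity. As $L$ and $Q$ commute and preserve $N'$, the polynomials whose bilinear map takes its values in $N'$ form an ideal $\mathfrak i$. We put $\alpha=r_3-r_2$ and $\beta=r_1-r_3$. By Lemma \ref{lem1.1}, modulo $\mathfrak i$,
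\begin{align*}
q_1&\equiv\alpha^2,&q_2&\equiv\beta^2,&q_3&\equiv(\alpha+\beta)^2.
\end{align*}
For $u,v$ homogeneous, the map attached to $q_1\beta$ sends $(u,v)$ to
\[L(Q(u))v-L(Q(u)v)=\pm D_{a,v}(Q(u)).\]
This belongs to $N'$, since $Q(u)\in N$ and $a$ is even. So $\alpha^2\beta\in\mathfrak i$, and in the same way $\alpha\beta^2\in\mathfrak i$. For $k\geq 2$, we deduce that
\[q_3^k\equiv(\alpha+\beta)^{2k}\equiv\alpha^{2k}+\beta^{2k}\equiv q_1^k+q_2^k,\]
which is (\ref{EQ10}).\\

Thus $\Theta$ and $\partial_\Theta$ induce two derivations from $F$ to $N/N'$ which agree on $V$. They are equal, so $(\partial_\Theta-\Theta)(G_1)\subseteq\m G_1$. Both operators commute on $G_1$ with the supercentral generators of $\m$. Therefore $(\partial_\Theta-\Theta)(\m^iG_1)\subseteq\m^{i+1}G_1$ for all $i$.
\end{proof}

\subsection{The ascending chain condition}

Let $j\geq 1$ and $T\in\mathcal T_j$. We give $M_T$ the tensor product filtration, which is finite. Then $\gr M_T$ is a finitely generated module over the tensor product $C_T$ of copies of $C$ indexed by the vertices of $T$. The variables attached to a vertex $v$ are denoted by $r_{a,v}$, $q_{a,v}$ and $t_{b,b',v}$.

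Let $\rel_T$ be the ideal of $C_T$ generated by the following polynomials, where $v$ is an internal vertex with children $v_1$ and $v_2$:
\begin{align}
\nonumber&q_{a,v}-(r_{a,v_1}-r_{a,v_2})^2,&&q_{a,v_2}-(r_{a,v_1}-r_{a,v})^2,\\
\label{EQ11}&q_{a,v_1}-(r_{a,v_2}-r_{a,v})^2,&&t_{b,b',v}-t_{b,b',v_1}-t_{b,b',v_2}.
\end{align}
Let $S_j$ be the polynomial algebra in the finitely many variables $\rho_a$, $\kappa_{a,k}$ and $\tau_{b,b',k}$, with $a\in B_0$, $b,b'\in B_1$ and $1\leq k\leq j$. For each $T\in\mathcal T_j$, we map it to $C_T$ by
\begin{align}
\label{EQ12}
\rho_a&\longmapsto r_{a,\mathrm{root}},&
\kappa_{a,k}&\longmapsto\sum_{v\text{ leaf}}q_{a,v}^{2k},&
\tau_{b,b',k}&\longmapsto\sum_{v\text{ leaf}}t_{b,b',v}^k.
\end{align}

\begin{lemma}\label{lem3.3}
$C_T/\rel_T$ is a finitely generated $S_j$-module.
\end{lemma}

\begin{proof}
We give the variables $r$ and $t$ degree $1$, and the variables $q$ degree $2$. The polynomials in (\ref{EQ11}) and (\ref{EQ12}) are then homogeneous of positive degree. By the Nullstellensatz and the graded Nakayama lemma, it is enough to show that their only common zero over $\overline\K$ is the origin.

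At such a zero, Newton's formulas show that the variables $q$ and $t$ vanish at all $j$ leaves. By (\ref{EQ11}), the variables $t$ vanish at every vertex. Let $v$ be an internal vertex such that $q_{a,v_1}=q_{a,v_2}=0$. Then $r_{a,v_1}=r_{a,v}=r_{a,v_2}$, and consequently $q_{a,v}=0$. By induction from the leaves, all the $q_{a,v}$ vanish and $r_{a,v}$ does not depend on $v$. As it vanishes at the root, it is zero.
\end{proof}

\begin{theo}\label{theo3.4}
For any $c\geq 1$, the ideals of $F(V)$ which contain $N_c(V)$ and are stable under all even derivations satisfy the ascending chain condition.
\end{theo}

\begin{proof}
For such an ideal $I$, let $I_j$ be the image of $I\cap N_j$ in $G_j$. If $I\subseteq I'$ and $I_j=I'_j$ for all $j<c$, then $I=I'$. So we may treat each $j$ separately. For $j=0$, $I_0$ is an ideal of the noetherian algebra $A$.

Let $j\geq 1$. We consider the subspace $Y=\pi^{-1}(I_j)$ of $M_j=\bigoplus_TM_T$, with the induced filtration, and $\gr Y\subseteq\gr M_j$.\\

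Let us first prove that $\gr Y$ contains $\rel_T\gr M_T$ for every $T$. Let $f$ be one of the polynomials (\ref{EQ11}), attached to a vertex $v$. We lift it to a filtration-preserving operator $\tilde f$ on $M_T$. The variables of $v$ act by right multiplication by $L_a$, $Q_a$ or $D_{b,b'}$ on the factor of $v$. The variables of $v_1$ and $v_2$ act by left multiplication on their factors. All these operators are even, so no sign appears. By Lemma \ref{lem1.1} for the first three polynomials, and because $D_{b,b'}$ is a derivation for the last one, $\pi_T\circ\tilde f=0$. Hence $\tilde f(M_T)\subseteq Y$, and $f\gr M_T\subseteq\gr Y$.\\

Let us now prove that $\gr Y$ is an $S_j$-submodule of $\gr M_j$. Left multiplication by $L_a$ on the root factors preserves $Y$, since $I_j$ is a $U$-submodule of $G_j$. It induces $\rho_a$ on $\gr M_j$. Next, let $\partial$ be one of the derivations of Proposition \ref{prop3.2}. Let $\tilde\partial$ be the operator on $M_j$ given on each $M_T$ by the sum, over the leaves of $T$, of the action of $\partial$ on the factor of this leaf. As $\partial$ is a derivation and commutes with $U$ on all the $G_i$,
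\[\pi\circ\tilde\partial=\partial\circ\pi.\]
So $\tilde\partial$ preserves $Y$. By Proposition \ref{prop3.2}, it induces $\kappa_{a,k}$ on $\gr M_j$ when $\Theta=Q_a^{2k}$, and $\tau_{b,b',k}$ when $\Theta=D_{b,b'}^k$.\\

Thus $\gr Y$ is the inverse image of an $S_j$-submodule of
\[\bigoplus_{T\in\mathcal T_j}\gr M_T/\rel_T\gr M_T.\]
By Lemma \ref{lem3.3}, this module is finitely generated, hence noetherian. Along an ascending chain of ideals $I$, the spaces $\gr Y$ therefore become stationary. The filtration being finite, so do the spaces $Y$. As $\pi$ is surjective, so do the spaces $I_j=\pi(Y)$.
\end{proof}

\section{A few consequences}

\subsection{Finite bases of identities}

\begin{theo}\label{theo4.1}
Let $J$ be a Jordan algebra over a field of characteristic zero, whose associator ideal is strongly nilpotent. The identities of $J$ have a finite basis, and so do those of every subvariety of the variety generated by $J$.
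\end{theo}

\begin{proof}
Let $d\geq 1$. By Theorem \ref{theo2.6}, Lemma \ref{lem1.3} applies to $I_0=N_d$. With Theorem \ref{theo3.4}, it shows that the T-ideals containing $N_d$ satisfy the ascending chain condition.

Let now $F$ be the free Jordan algebra of countable rank, and let $I$ be the T-ideal of one of the varieties of the statement. By hypothesis, $I$ contains $N_c$ for some $c\geq 1$. The space $IF$ is a T-ideal contained in $I$. It contains $N_{2c}$: a product with at least $2c$ factors in $N$ has the form $uv$, where $u$ or $v$ has at least $c$ such factors. By the ascending chain condition for $d=2c$, there is a finitely generated T-ideal $I'\subseteq I$ such that
\[I=I'+IF.\]
The component of degree $n$ of $IF$ involves only components of $I$ of degree less than $n$. By induction on the degree, $I=I'$.
\end{proof}

\begin{cor}\label{cor4.2}
The conclusion of Theorem \ref{theo4.1} holds in the following cases.
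\begin{enumerate}
\item The ideal $J^2$, or more generally the ideal $J^3$, is strongly nilpotent in $J$.
\item $J$ is a quotient of a Jordan subalgebra of an associative algebra $R$ satisfying an identity
\[[[x_1,x_2],x_3]\cdots[[x_{3c-2},x_{3c-1}],x_{3c}]=0.\]
\end{enumerate}
\end{cor}

\begin{proof}
1. The associator ideal is contained in $J^3$.\\

2. Let $H$ be the span of the elements $[[x,y],z]$ of $R$. As $[H,R]\subseteq H$, the ideal generated by $H$ is $H+HR$, and its $c$-th power is $H^c+H^cR=0$. The associator of the Jordan product $\frac12(xy+yx)$ is $\frac14[y,[x,z]]$, which belongs to $H$.
\end{proof}

The first case includes the algebras of solvability index two, for which $c=2$. The second includes $c\times c$ upper triangular matrices over a Grassmann algebra of any rank.

\begin{cor}
Let $I$ be a T-ideal containing some $N_c$. For any finite-dimensional super vector space $V$, the Hilbert series of $F(V)/I(V)$ is rational.
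\end{cor}

\begin{proof}
We use the grading by the degree in $V$ and the notations of the proof of Theorem \ref{theo3.4}. The series is the sum of those of the $G_j/I_j$, for $j<c$. For $j=0$, this is a finitely generated graded commutative associative superalgebra. For $j\geq 1$, it has the same series as $\gr M_j/\gr Y$, which is a finitely generated graded $S_j$-module. The Hilbert--Serre theorem applies in both cases.
\end{proof}

\subsection{A link with Lie algebras}

Let $\g$ be a Lie algebra. We consider the superalgebra with even part $\g$ and odd part $\overline\g\oplus\K\xi$, where $\overline\g$ is a copy of $\g$, and whose only nonzero products are
\begin{align*}
&\forall a,b\in\g,&a\xi=\xi a&=\overline a,&\overline a\,\overline b&=[a,b].
\end{align*}
It is a subalgebra of the Kantor double of the Poisson algebra $\K1\oplus\g$, in which $\g\cdot\g=0$. The Kantor double of a Poisson algebra is a Jordan superalgebra \cite{Kantor}. So, if $E=E_0\oplus E_1$ is the Grassmann algebra of countable rank,
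\[J(\g)=\g\otimes E_0\oplus(\overline\g\oplus\K\xi)\otimes E_1\]
is a Jordan algebra. This construction, and its use for transferring identities from Lie to Jordan algebras, are taken from \cite{Popov}. We prove what we need.

\begin{prop}\label{prop4.4}
\begin{enumerate}
\item $J(\g)$ satisfies $((x_1x_2)(x_3x_4))(x_5x_6)=0$. In particular, it is solvable and its associator ideal is nilpotent.
\item If $[\g,\g]$ is nilpotent, the associator ideal of $J(\g)$ is strongly nilpotent.
\item To any multilinear Lie polynomial $f$ of degree $n\geq 2$, one can attach a Jordan polynomial $f^\natural$ such that, for every $\g$, $f$ is an identity of $\g$ if, and only if, $f^\natural$ is an identity of $J(\g)$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Elements of $J(\g)^2$ have no component on $\xi$. The product of two of them belongs to $\g\otimes E_0$, which annihilates $J(\g)^2$.\\

2. Let $(\gamma_i)_{i\geq 1}$ be the lower central series of $[\g,\g]$. The spaces $H_i=\gamma_i\otimes E_0\oplus\overline{\gamma_i}\otimes E_1$ are ideals, and $H_iH_l\subseteq H_{i+l}$. All products of three elements vanish modulo $H_1$, so $H_1$ contains the associator ideal.\\

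3. We write $f=\sum_{\sigma\in\sym_n}c_\sigma[x_{\sigma(1)},\ldots,x_{\sigma(n)}]$, with left-normed brackets. With new variables $y_i,y'_i,z_i$, we put $u_i=y_iy'_i$ and
\[f^\natural=\sum_{\sigma\in\sym_n}\operatorname{sgn}(\sigma)c_\sigma\,u_{\sigma(1)}u_{\sigma(2)}z_3u_{\sigma(3)}\cdots z_nu_{\sigma(n)},\]
where the product is left-normed. We evaluate it on pure tensors whose first factor belongs to $\g$, $\overline\g$ or $\K\xi$. Every term vanishes unless $u_i=\overline{b_i}\otimes g_i$ and $z_i=\xi\otimes h_i$ for all $i$, with $g_i,h_i\in E_1$. In this case the value is
\[f(b_1,\ldots,b_n)\otimes g_1g_2h_3g_3\cdots h_ng_n.\]
Taking $y_i=b_i\otimes 1$ and $y'_i=\xi\otimes g_i$, we can choose the $b_i$ arbitrarily, and the $g_i,h_i$ to be distinct generators of $E$.
\end{proof}

\begin{cor}\label{cor4.5}
If every solvable Jordan algebra over $\K$ with a nilpotent associator ideal has a finite basis of identities, then so does every Lie algebra over $\K$.
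\end{cor}

\begin{proof}
Otherwise, there is an infinite strictly ascending chain of T-ideals in the free Lie algebra of countable rank. Let $\g_1,\g_2,\ldots$ be the corresponding quotients. As $J(\g_{i+1})$ is a quotient of $J(\g_i)$, the T-ideals of the algebras $J(\g_i)$ form an ascending chain, which is strict by Proposition \ref{prop4.4}. Its union is a T-ideal which is not finitely generated, and which contains $((x_1x_2)(x_3x_4))(x_5x_6)$. The corresponding relatively free algebra contradicts the hypothesis.
\end{proof}

\begin{remark}
The same argument, with the second item of Proposition \ref{prop4.4}, shows that Theorem \ref{theo4.1} contains Krasilnikov's theorem \cite{Krasilnikov}: in characteristic zero, a Lie algebra with a nilpotent derived algebra has a finite basis of identities.
\end{remark}

\end{document}
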